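# Hard QBFs for Long-Distance Resolution: Separating LQU⁺ from LQU

Claude

*Autonomous unpublished manuscript*

## Abstract

Balabanov, Widl and Jiang (2014) combined long-distance resolution and resolution over universal variables in two calculi for quantified Boolean formulas (QBFs). LQU-Res may merge literals only over existential pivots, while LQU⁺-Res may merge over universal pivots as well. Whether the second calculus is stronger than the first has remained open.

We prove that it is *exponentially stronger*. We give QBFs with three quantifier blocks that have tree-like LQU⁺-Res refutations with $O(n)$ lines but need $2^{n-2}$ lines in LQU-Res. With at most $k$ merging steps over universal pivots they need $2^{n-k-2}$ lines, which is tight up to a factor $O(n)$. We also give a polynomial-time transformation of formulas that carries *every genuine QU-Res lower bound* over to LQU⁺-Res. Both results build on the boundary argument that Beyersdorff, Blinkhorn, Mahajan, Peitl and Sood used for Merge Resolution.

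## 1 Introduction

*Proof complexity* compares methods of reasoning by the lengths of the proofs they need. For quantified Boolean formulas, much of the subject concerns extensions of resolution, because these model what solvers do. A basic task is to determine which of the proposed rules can shorten proofs.

The starting point is Q-Res [14]. It resolves over existential pivots, forbids tautologies, and deletes universal literals by a reduction rule. QU-Res [18] also admits *universal pivots*. LD-Q-Res [1, 19] instead admits *long-distance steps*, which merge the two literals of a universal variable when that variable is quantified after the pivot. Each extension gives an exponential saving [12, 18].

Balabanov, Widl and Jiang [2] combined the two extensions in two ways. *LQU-Res* has the rules of both systems, so a step may have a universal pivot or be long-distance, but not both. *LQU⁺-Res* also allows long-distance steps with a universal pivot. We call such steps *universal merges*.

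LQU-Res is exponentially stronger than both QU-Res and LD-Q-Res [2]. To our knowledge, no superpolynomial separation of LQU⁺-Res from LQU-Res has been found. In the diagram of Mahajan and Sood [15, Figure 1], this is the only simulation among these five systems and the expansion systems ∀Exp+Res, IR and IRM that is not marked as strict. In this paper we show that it is strict.

We are interested in *genuine* lower bounds, which persist when propositional reasoning is free [10]. For QU-Res, such bounds come from general methods based on cost [4] and on decision lists [6], and there are generic constructions of hard formulas [17]. For the long-distance systems, the known bounds come from modifying individual formulas [2, 8, 11] or from feasible interpolation [9], which needs formulas of a special shape.

Our approach comes from the lower bounds for Merge Resolution of Beyersdorff, Blinkhorn, Mahajan, Peitl and Sood [7]. They examine the *boundary* of the final part of a refutation, the part in which no innermost variables occur. A boundary step has an innermost pivot, so the strategies of its two antecedents cannot be combined by branching. This forces the strategies to be simple and the boundary to be large. They attribute the use of wide boundary clauses to Peitl, Slivovsky and Szeider [16].

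Long-distance resolution stores no strategies, but it has a corresponding constraint: *a merged variable to the left of the pivot can occur in only one antecedent*. We use this constraint in two ways.

**(A) Lower bounds transferred from QU-Res.** At each step, one of the two antecedents inherits at most half of the merged variables to the left of the pivot. We replace existential variables by parities of logarithmically many copies, so that this halving can be repeated until none remain.

1. Every false QBF $\Phi$ with $m$ universal variables can be transformed in polynomial time into a false QBF $\Phi^\oplus$ whose genuine LQU⁺-Res complexity is at least $1/(2m)$ times the genuine QU-Res complexity of $\Phi$ (Theorem 3.2).
2. For $\Sigma_3$ formulas, this is tight up to the factor $2m$. The size–cost bound of [4] also carries over (Corollary 3.5).

Parity substitution is a standard tool in propositional proof complexity; see, for example, [3]. The closest QBF precedent is the doubling of universal variables in [2], which disables universal pivots.

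**(B) A combinatorial lower bound for LQU-Res.** We join two copies of the Equality formulas of [4] by a switch variable. Without universal merges, both antecedents of a boundary step need almost all of $n$ specified universal variables. These variables are therefore unmerged, and the boundary is large.

1. The resulting formulas have linear-size tree-like refutations in LQU⁺-Res and are exponentially hard for LQU-Res (Theorem 4.2).
2. Up to a factor $O(n)$, their refutation size halves with each additional universal merge that is allowed (Corollary 4.3).

**Organization of this paper.** Section 2 defines the proof systems. Section 3 contains the lower bounds; its two subsections can be read independently. Section 4 gives the matching upper bound and the separation.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. Clauses are sets of literals. For a variable $v$ we put $v^0=v$ and $v^1=\bar v$, so that $v^b$ is the literal *falsified* by $v=b$.

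### 2.1 Quantified Boolean formulas

A QBF $\Phi=Q.\phi$ has a quantifier prefix $Q$ and a CNF matrix $\phi$ with no tautological clauses. The prefix orders the variables from left to right. A *block* is a maximal run of variables with the same quantifier. A $\Sigma_3$ formula has a prefix of the form $\exists X\,\forall U\,\exists T$.

In the evaluation game, an existential and a universal player assign their variables in prefix order. The QBF is false exactly when the universal player can force some clause to be falsified.

### 2.2 The long-distance proof systems

A variable is *merged* in a clause if the clause contains both of its literals. This pair is often written $u^*$.

**Definition 2.1** ([2]; see also [8]). An *LQU⁺-Res refutation* of $Q.\phi$ is a sequence of clauses, called lines, that ends in the empty clause. Each line is obtained by one of the following rules.

1. *Axiom:* take a clause of $\phi$.
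2. *Reduction:* from $C$ derive $C\setminus\{u,\bar u\}$, where $u$ is a universal variable of $C$ and no existential variable of $C$ is right of $u$.
3. *Resolution:* from $C_0\ni p$ and $C_1\ni\bar p$ derive $(C_0\cup C_1)\setminus\{p,\bar p\}$. The pivot $p$ must be unmerged in both antecedents. A variable $v\ne p$ *clashes* if one antecedent contains $v$ and the other contains $\bar v$. Every clashing variable must be universal and right of $p$.

A resolution step is *long-distance* if some variable clashes. It is a *universal merge* if, in addition, its pivot is universal. The size $|\Pi|$ of a refutation $\Pi$ is its number of lines.

Existential variables never become merged. The subsystems are obtained by restricting resolution as follows.

| System | Pivots of other steps | Pivots of long-distance steps |
|---|---|---|
| Q-Res | existential | none |
| QU-Res | any | none |
| LD-Q-Res | existential | existential |
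| LQU-Res | any | existential |
| LQU⁺-Res | any | any |

We read "right of $p$" by position in the prefix. Under the more restrictive *block convention*, a clashing variable must lie in a later block than $p$. The choice affects only universal merges, and we prove the separation under both readings.

**Observation 2.2.** Suppose that a variable left of the pivot occurs in both antecedents of a resolution step. Then it is unmerged in both antecedents and in the resolvent.

Indeed, the variable does not clash, so both antecedents contain the same single literal on it.

**Definition 2.3.** A step is *essential* if it is a reduction or a long-distance step. We write $\operatorname{ess}(\Pi)$ for the number of essential steps in $\Pi$. For a false QBF $\Phi$, let $\rho(\Phi)$ be the least number of reductions in a QU-Res refutation of $\Phi$.

All other inferences are ordinary propositional resolution steps. Thus $\rho$ measures QU-Res proofs with free propositional reasoning, as in the oracle model of [10], and $\operatorname{ess}$ extends this measure to the long-distance systems.

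**Example 2.4.** The Equality formulas [4] have prefix $\exists x_1\dots x_n\,\forall z_1\dots z_n\,\exists t_1\dots t_n$. Their clauses are $\{x_i^b,z_i^b,t_i\}$ for $i\in[n]$ and $b\in\{0,1\}$, together with $\{\bar t_1,\dots,\bar t_n\}$. The universal player wins only by playing $z=x$.

These formulas are easy for LD-Q-Res [5]. Resolving on each $x_i$ gives $\{z_i,\bar z_i,t_i\}$. Resolving these clauses into the long clause leaves only merged universal variables, which can be reduced.

## 3 Lower bounds

Section 3.1 gives a transformation that applies to every false QBF. Section 3.2 treats the formulas that separate LQU⁺-Res from LQU-Res.

### 3.1 Lower bounds for generic formulas

Let $\Phi$ be a QBF with $m\ge1$ universal variables. Put $r=\lfloor\log_2 m\rfloor+2$, so that $m<2^{r-1}\le 2m$.

**Definition 3.1.** First obtain $\Phi^\circ$ from $\Phi$ by the usual splitting of long clauses into clauses of width at most three. The new variables are quantified existentially at the end of the prefix.

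For each existential variable $e$ of $\Phi^\circ$, let $r_e=r$ if some universal variable is left of $e$, and let $r_e=1$ otherwise. Obtain $\Phi^\oplus$ by replacing $e$ in the prefix by *copies* $e_1,\dots,e_{r_e}$. In each clause, replace every existential literal $e^b$ by literals $e_1^{b_1},\dots,e_{r_e}^{b_{r_e}}$ with $b_1\oplus\dots\oplus b_{r_e}=b$. Include one clause for every way of making these replacements.

Each clause of $\Phi^\circ$ yields at most $2^{3(r-1)}\le 8m^3$ clauses, so $\Phi^\oplus$ is computable in polynomial time. Its matrix is equivalent to the matrix of $\Phi^\circ$ with each $e$ replaced by the parity of its copies. Hence $\Phi$, $\Phi^\circ$ and $\Phi^\oplus$ have the same truth value.

**Theorem 3.2.** *Let $\Phi$ be false. Every LQU⁺-Res refutation $\Pi$ of $\Phi^\oplus$ satisfies*
$$\operatorname{ess}(\Pi)\ \ge\ \frac{\rho(\Phi)}{2m}.$$
*If $\Phi$ is $\Sigma_3$, then so is $\Phi^\oplus$, and $\Phi^\oplus$ has a refutation with $\rho(\Phi)$ essential steps.*

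The proof has two parts. We first check that $\rho$ does not depend on how the innermost block is encoded (Lemma 3.3). We then turn a long-distance refutation of $\Phi^\oplus$ into a QU-Res refutation of $\Phi^\circ$ (Lemma 3.4). For this we keep only the lines in which each copy of $e$ halves the permitted number of merged variables left of $e$.

**Lemma 3.3.** *Let $\Psi=Q\,\exists Y.\psi$ and $\Psi'=Q\,\exists Y'.\psi'$ be false QBFs. If $\exists Y\psi$ and $\exists Y'\psi'$ are equivalent as functions of the variables of $Q$, then $\rho(\Psi)=\rho(\Psi')$.*

*Proof.* Take a QU-Res refutation of $\Psi$ whose reductions derive $R_j$ from $P_j$, in order, for $j\in[q]$. Let $P_{q+1}$ be the empty clause. None of these clauses contains a variable of $Y$.

Each $P_j$ follows propositionally from $\psi\wedge R_1\wedge\dots\wedge R_{j-1}$. By the assumed equivalence, it also follows from $\psi'\wedge R_1\wedge\dots\wedge R_{j-1}$.

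Suppose that subclauses of $R_1,\dots,R_{j-1}$ have been derived from $\Psi'$. By implicational completeness, resolution then derives a subclause of $P_j$. For $j\le q$, at most one reduction turns this into a subclause of $R_j$. Hence $\rho(\Psi')\le q$. The converse inequality is symmetric. ∎

**Lemma 3.4.** *If $\Pi$ is an LQU⁺-Res refutation of $\Phi^\oplus$, then $\Phi^\circ$ has a QU-Res refutation with at most $(2m+1)|\Pi|$ lines and at most $2m\operatorname{ess}(\Pi)$ reductions. If $\Pi$ is an LD-Q-Res refutation, the new refutation is in Q-Res.*

*Proof.* For a line $D$ and an existential variable $e$ of $\Phi^\circ$, let $c_e(D)$ be the number of copies of $e$ in $D$. Let $\mu_e(D)$ be the number of variables left of $e$ that are merged in $D$. Call $D$ *light* if
$$2^{c_e(D)}\mu_e(D)\le m\qquad\text{for all } e.$$
By the choice of $r_e$,
$$D\text{ light and }c_e(D)\ge r_e-1\quad\Longrightarrow\quad \mu_e(D)=0. \tag{1}$$

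Define the *projection* $D^\downarrow$ as follows. It contains the universal literals of $D$ whose variables are unmerged. Whenever $D$ contains literals $e_1^{b_1},\dots,e_{r_e}^{b_{r_e}}$ on all copies of $e$, it also contains $e^{b_1\oplus\dots\oplus b_{r_e}}$. The projection is never tautological. By (1),
$$\text{a variable merged in a light line }D\text{ is right of all existential variables of }D^\downarrow. \tag{2}$$

We process the light lines in order, deriving a subclause of each projection. We describe the inferences on the projections themselves. If the available subclause lacks the literal to be reduced or resolved, that inference is skipped.

*Axiom.* Here $D^\downarrow$ is a clause of $\Phi^\circ$.

*Reduction.* Let $D$ be obtained from $D'$ by reducing $u$. For $e$ left of $u$, the numbers $c_e$ and $\mu_e$ are the same in both lines. For $e$ right of $u$, we have $c_e(D')=0$. Hence $D'$ is light, and at most one reduction turns $D'^{\downarrow}$ into $D^\downarrow$.

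*Resolution.* Let $D$ be the resolvent of $D_0,D_1$ on $p$. For $b\in\{0,1\}$ and all $e$, we have $\mu_e(D_b)\le\mu_e(D)$. We also have $c_e(D_b)\le c_e(D)$, except that $c_e(D_b)$ may be larger by one when $p$ is a copy of $e$.

Call a literal of $D_b^\downarrow$ *surplus* if its variable is merged in $D$. The complement of a surplus literal must come from the other antecedent. So surplus literals arise only at long-distance steps.

Apart from literals of $D^\downarrow$ and surplus literals, $D_b^\downarrow$ contains at most one further literal. This is the pivot literal if $p$ is universal. It is a literal on $e$ if $p$ is a copy of $e$ and $c_e(D_b)=r_e$. There are three cases.

1. *The pivot is universal.* Both antecedents are light. By (2), we can reduce the surplus literals in both projections. We then resolve on $p$.

2. *The pivot is a copy of $e$, and some light antecedent has fewer than $r_e$ copies of $e$.* The projection of this antecedent contains only literals of $D^\downarrow$ and surplus literals. We reduce the surplus literals using (2).

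3. *The pivot is a copy of $e$, and every light antecedent has all $r_e$ copies.* By Observation 2.2, no variable left of $e$ is merged in both antecedents. Therefore
   $$\mu_e(D_0)+\mu_e(D_1)\le\mu_e(D).$$
   One antecedent thus has $\mu_e$ at most $\mu_e(D)/2$, and so it is light. It contains all copies of $e$, which gives $c_e(D)=r_e-1$. By (1), $\mu_e(D)=0$.

   It follows that both antecedents are light, so both contain all copies of $e$. They differ on $p$ and agree on the other copies. Hence their projections contain complementary literals on $e$. The surplus variables are right of $e$, since $\mu_e(D)=0$. Together with (2), this lets us reduce them in both projections. We then resolve on $e$.

In each case the result is a subclause of $D^\downarrow$, so no variable clashes. Each line costs at most $2m$ reductions and one further step, and reductions are used only for essential steps. A universal pivot is used only if $\Pi$ uses one. Finally, the empty clause is light and has empty projection. ∎

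*Proof of Theorem 3.2.* Lemma 3.3 gives $\rho(\Phi)=\rho(\Phi^\circ)$, and Lemma 3.4 gives $\rho(\Phi^\circ)\le 2m\operatorname{ess}(\Pi)$.

If $\Phi$ is $\Sigma_3$, the variables of its first block have one copy each. The transformation then only re-encodes the last block, so Lemma 3.3 gives $\rho(\Phi^\oplus)=\rho(\Phi)$. In a QU-Res refutation, the essential steps are exactly the reductions. ∎

As an application, let $\Phi=\exists X\forall U\exists T.\phi$ be false. Its *cost* [4] is the least size of a set of assignments to $U$ that contains a winning response to every assignment to $X$.

**Corollary 3.5.** *If $\Phi$ has cost $N$, then every LQU⁺-Res refutation of $\Phi^\oplus$ has at least $(N-1)/(2m)$ essential steps.*

*Proof.* It suffices to show that $N\le\rho(\Phi)+1$. We recall the argument of [4]. Fix a QU-Res refutation and an assignment $a$ to $X$. Consider the lines whose $X$-literals are all false under $a$. Let $P$ be the antecedent of the first such line obtained by reduction, or the empty clause if there is none.

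Then $P$ has no variable of $T$, and induction along these lines shows that $\phi|_a$ implies $P|_a$. So every assignment to $U$ falsifying the universal literals of $P$ wins against $a$. There are at most $\rho(\Phi)+1$ possible clauses $P$. ∎

### 3.2 The Switched Equality formulas

The preceding transformation disables all merging, so it does not distinguish LQU-Res from LQU⁺-Res. We now construct formulas in which one Equality formula is easy through merges over existential pivots, and a second is easy through universal merges.

**Definition 3.6.** The formula $\mathrm{SwEq}_n$ has the prefix
$$\exists x_1\dots x_n\ \ \forall z_1\dots z_n\,w_1\dots w_n\ \ \exists s\,t_1\dots t_n\,f_1\dots f_n$$
and, for $i\in[n]$ and $b\in\{0,1\}$, the clauses
$$
\begin{aligned}
A_i^b&=\{\bar s,\ x_i^b,\ z_i^b,\ t_i\}, &\qquad A&=\{\bar s,\ \bar t_1,\dots,\bar t_n\},\\
B_i^b&=\{s,\ z_i^b,\ w_i^b,\ f_i\}, & B&=\{s,\ \bar f_1,\dots,\bar f_n\}.
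\end{aligned}
$$
The variant $\mathrm{SwEq}'_n$ has one more existential variable $y$, quantified between $z_n$ and $w_1$. In this variant, $A$ is replaced by the two clauses $A\cup\{y\}$ and $A\cup\{\bar y\}$.

By setting the switch $s$, the existential player challenges either the equality $z=x$ or the equality $w=z$. The universal player wins by making both hold, so the formulas are false. The variant is needed only for the block convention.

**Theorem 3.7.** *Every LQU⁺-Res refutation of $\mathrm{SwEq}_n$ or $\mathrm{SwEq}'_n$ with at most $k$ universal merges has at least $2^{n-k-2}$ essential steps. In particular, every LQU-Res refutation has at least $2^{n-2}$ essential steps.*

The plan is as follows. For each assignment to the $x_i$, we consider the lines that it falsifies up to the first reduction among them, as in round-based strategy extraction [13]. Lemmas 3.8 and 3.9 identify universal literals that these lines must contain. At the boundary where the last block disappears, both antecedents then contain almost every $z_i$. By Observation 2.2, the boundary clause records almost all of the assignment (Lemma 3.10). Finally, we attach such a clause to an essential step (Lemma 3.11) and count.

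We treat both families together. The variables $x_i$, and $y$ if present, are called *outer*. The variables $s,t_i,f_i$ are called *inner*. A line is *inner-free* if it has no inner variable.

Fix a refutation $\Pi$ with at most $k$ universal merges. Let $I$ be the set of $i\in[n]$ such that no universal merge in $\Pi$ has pivot $z_i$ or $w_i$. Then $|I|\ge n-k$.

Until the final count, also fix $a\in\{0,1\}^n$. A line is *$a$-falsified* if all its outer literals are false under $x=a$, $y=0$. It is *early* if it is $a$-falsified and no $a$-falsified line up to and including it is obtained by reduction.

An early line is therefore an axiom or a resolvent. If its pivot is outer, the antecedent whose pivot literal is false under $x=a$, $y=0$ is early. If its pivot is not outer, both antecedents are early.

We use two kinds of assignments to the inner variables.

- An *$A_i$-assignment* sets $s=1$, $t_i=0$, and $t_j=1$ for $j\ne i$. The values of the $f_j$ are arbitrary. It satisfies every axiom except $A_i^0$ and $A_i^1$.
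- A *$B_i$-assignment* sets $s=0$, $f_i=0$, and $f_j=1$ for $j\ne i$. The values of the $t_j$ are arbitrary. It satisfies every axiom except $B_i^0$ and $B_i^1$.

**Lemma 3.8.** *Let $i\in[n]$, and let $C$ be an early line whose inner literals are all false under some $A_i$-assignment. Then $z_i^{a_i}\in C$.*

*Proof.* Fix the $A_i$-assignment $\sigma$, and let $C$ be the first counterexample for $\sigma$. The only $a$-falsified axiom not satisfied by $\sigma$ is $A_i^{a_i}$, which contains $z_i^{a_i}$. So $C$ is a resolvent. Choose an antecedent as follows.

- If the pivot is existential, take the antecedent whose pivot literal is false under $x=a$, $y=0$ and $\sigma$.
- If the pivot is $z_i$, take the antecedent containing $z_i^{1-a_i}$. It does not contain $z_i^{a_i}$, because pivots are unmerged.
- If the pivot is another universal variable, take either antecedent.

The chosen line is early, its inner literals are false under $\sigma$, and it lacks $z_i^{a_i}$. This contradicts the choice of $C$. ∎

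The next lemma is where the restriction on universal merges enters.

**Lemma 3.9.** *Let $i\in I$, and let $C$ be an early line whose inner literals are all false under some $B_i$-assignment. Then $\{z_i^b,w_i^b\}\subseteq C$ for some $b\in\{0,1\}$.*

*Proof.* Fix the $B_i$-assignment $\tau$, and let $C$ be the first counterexample for $\tau$. The only axioms not satisfied by $\tau$ are $B_i^0$ and $B_i^1$, and each contains such a pair. So $C$ is a resolvent.

Suppose first that the pivot is neither $z_i$ nor $w_i$. For an existential pivot, take the antecedent whose pivot literal is false under $x=a$, $y=0$ and $\tau$. For a universal pivot, take either antecedent. The literals of this antecedent on $z_i$ and $w_i$ all belong to $C$, so it is an earlier counterexample.

Suppose next that the pivot is $z_i$, with antecedents $C_0\ni z_i^0$ and $C_1\ni z_i^1$. Both are early, and their inner literals are false under $\tau$. By the choice of $C$, each contains one of the two pairs. Since $z_i^{1-b}\notin C_b$, we get $w_i^b\in C_b$ for both values of $b$. Thus $w_i$ clashes, and the step is a universal merge with pivot $z_i$. This contradicts $i\in I$.

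For pivot $w_i$, the same argument shows that $z_i$ clashes, which is again impossible. ∎

Say that a clause *pins $a$* if it contains $z_i^{a_i}$ for every $i\in[n]$, and at most one variable $z_i$ with $i\in I$ is merged in it. By Lemma 3.8, every inner-free early line satisfies the first of these two conditions.

**Lemma 3.10.** *An inner-free early line obtained by resolution on an inner pivot pins $a$.*

*Proof.* Let $p$ be the pivot, with antecedents $C_0\ni p$ and $C_1\ni\bar p$. Both are early, and neither contains any other inner literal.

Consider $C_1$, whose inner literal is falsified by $p=1$. If $p$ is $s$ or some $f_j$, this value extends to an $A_i$-assignment for every $i$. If $p=t_j$, it does so for every $i\ne j$. By Lemma 3.8, $z_i$ occurs in $C_1$ for all but at most one $i$.

Now consider $C_0$, whose inner literal is falsified by $p=0$. If $p$ is $s$ or some $t_j$, this value extends to a $B_i$-assignment for every $i$, and Lemma 3.9 applies. If $p=f_j$, it extends to an $A_i$-assignment for every $i$, and Lemma 3.8 applies. Either way, $z_i$ occurs in $C_0$ for every $i\in I$.

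So for all but at most one $i\in I$, the variable $z_i$ occurs in both antecedents. It is left of $p$, so by Observation 2.2 it is unmerged in the resolvent. ∎

**Lemma 3.11.** *Some antecedent of an essential step of $\Pi$ pins $a$.*

*Proof.* The empty clause is $a$-falsified and inner-free, but it does not contain $z_1^{a_1}$. By Lemma 3.8, it is not early. Hence some $a$-falsified line is obtained by reduction. Let $P$ be the antecedent of the first such line.

Reduction preserves existential literals, so $P$ is early. It is also inner-free, since every inner variable is right of every universal variable. If $P$ pins $a$, we are done.

Otherwise, let $D$ be the first inner-free early line that does not pin $a$. Every axiom contains the variable $s$, so $D$ is a resolvent. By Lemma 3.10, its pivot is not inner. Both antecedents are therefore inner-free, and at least one of them, say $D'$, is early. By the choice of $D$, the line $D'$ pins $a$.

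At least two variables $z_i$ with $i\in I$ are merged in $D$, and at most one is merged in $D'$. Choose such a $z_i$ that is merged in $D$ but not in $D'$. It occurs in $D$, so it is not the pivot. The line $D'$ contains $z_i^{a_i}$, and $z_i^{1-a_i}$ must come from the other antecedent. Thus $z_i$ clashes, and $D'$ is an antecedent of a long-distance step. ∎

*Proof of Theorem 3.7.* In a clause that pins some assignment, at most $n-|I|+1\le k+1$ of the variables $z_i$ are merged. Each unmerged $z_i$ determines the $i$th bit of every assignment that the clause pins. So a clause pins at most $2^{k+1}$ assignments.

By Lemma 3.11, each of the $2^n$ assignments is pinned by an antecedent of an essential step. Every step has at most two antecedents. Therefore
$$2^n\le 2\cdot 2^{k+1}\cdot\operatorname{ess}(\Pi).\qquad ∎$$

## 4 Relations among proof systems

To obtain the separation, it remains to construct short refutations.

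**Proposition 4.1.** *For $0\le k\le n$, both $\mathrm{SwEq}_n$ and $\mathrm{SwEq}'_n$ have LQU⁺-Res refutations with $k$ universal merges and $O(n2^{n-k})$ lines. For $k=n$ the refutations are tree-like. The refutations of $\mathrm{SwEq}'_n$ obey the block convention.*

*Proof.* For $\mathrm{SwEq}'_n$, first recover $A$ by resolving on $y$.

For each $i\le k$, resolve $A_i^0$ with $A_i^1$ on $x_i$, and resolve $B_i^0$ with $B_i^1$ on $z_i$. This gives
$$A_i^*=\{\bar s,z_i,\bar z_i,t_i\},\qquad B_i^*=\{s,w_i,\bar w_i,f_i\}.$$
The steps deriving the $B_i^*$ will be the only universal merges. They are allowed because $w_i$ is right of $z_i$. In $\mathrm{SwEq}'_n$, it also lies in a later block.

Fix bits $b_{k+1},\dots,b_n$. Resolve $A$ on $t_1,\dots,t_n$ in turn, using $A_i^*$ for $i\le k$ and $A_i^{b_i}$ for $i>k$. Treat $B$ in the same way on $f_1,\dots,f_n$. No variable clashes in these steps, and we obtain
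$$\{\bar s\}\cup\{z_i,\bar z_i: i\le k\}\cup\{x_i^{b_i},z_i^{b_i}: i>k\}$$
and
$$\{s\}\cup\{w_i,\bar w_i: i\le k\}\cup\{z_i^{b_i},w_i^{b_i}: i>k\}.$$

Apart from $s$, these two clauses share only the variables $z_i$ with $i>k$, on which they agree. Resolve them on $s$ and reduce all universal variables. This yields $\{x_i^{b_i}:i>k\}$ in $O(n)$ steps.

The $2^{n-k}$ clauses obtained in this way resolve to the empty clause in $2^{n-k}-1$ further steps. For $k=n$, no line is used twice. ∎

**Theorem 4.2.** *LQU⁺-Res p-simulates LQU-Res and is exponentially stronger than it. Even tree-like LQU⁺-Res is not simulated by dag-like LQU-Res. The separation holds on $\Sigma_3$ formulas, and under the block convention it holds on formulas with five blocks.*

*Proof.* Every LQU-Res refutation is an LQU⁺-Res refutation. The formulas $\mathrm{SwEq}_n$ and $\mathrm{SwEq}'_n$ have size $O(n)$. By Proposition 4.1 with $k=n$, they have tree-like LQU⁺-Res refutations with $O(n)$ lines. By Theorem 3.7 with $k=0$, their LQU-Res refutations have at least $2^{n-2}$ essential steps. ∎

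Under the block convention a second universal block is unavoidable, since universal merges cannot occur when there is only one.

For general $k$, the same two results determine the effect of limiting the number of universal merges.

**Corollary 4.3.** *For $0\le k\le n$, the least size of an LQU⁺-Res refutation of $\mathrm{SwEq}_n$ with at most $k$ universal merges lies between $2^{n-k-2}$ and $O(n2^{n-k})$. In particular, polynomial size is possible exactly when $k\ge n-O(\log n)$.*

## 5 Conclusions and Future Work

Merging over universal pivots can shorten refutations exponentially, even when propositional reasoning is free. With this, every inclusion between the five systems of Section 2.2 is known to be exponentially strict. The same side condition that yields the separation also transfers genuine QU-Res lower bounds to all the long-distance systems among them, after a change of encoding.

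We leave two questions open.

1. Theorem 3.2 holds for every prefix, but we have shown it to be tight only for $\Sigma_3$ formulas. Is there a transformation that preserves genuine complexity in both directions for unbounded alternation?
2. The expansion system IRM [8] also merges, but it does so in the annotations of individual literals. Our count of merged variables does not apply there directly. Is there an analogue of Theorem 3.2 that transfers lower bounds from IR to IRM?
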